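# Frustration-Enhanced Quantum Annealing Correction with a Polynomial Runtime Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antiferromagnetic interactions between replicas have been observed to help quantum annealing on a ring with an exponentially small energy gap. Whether the benefit survives at large sizes, or on other problems, has remained open. In this work, both questions are answered for the *pinned stacked model*, a frustrated antiferromagnetic loop of replicas with one frozen layer. With polynomially strong inter-replica interactions, the linear schedule is proved to solve every ferromagnetic Ising problem with arbitrary longitudinal fields, and hence every frustrated ring, in polynomial time. For $N$ spins, energy resolution $\delta$ and failure probability $\varepsilon$, it suffices to use $K=O((N/\varepsilon\delta)^{3/2})$ replicas. A second, instance-independent schedule takes time $O(N^2/\varepsilon^2\delta^2K)$ in units of the inverse problem coupling. The proof shows that replica frustration makes the energy landscape convex, and it replaces the adiabatic condition at the bottleneck with a virial inequality.

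## I. Introduction

Quantum annealing (QA) searches for the ground state of an Ising model by gradually removing a transverse field [1]. The adiabatic theorem guarantees success when the annealing time is long compared with a power of the inverse energy gap [2]. This guarantee is of little use when the gap is exponentially small. Such gaps occur even in classically easy problems, including weighted independent sets on bipartite graphs [3] and the frustrated ring [4].

One response is to exploit diabatic transitions. For the frustrated ring, numerically optimized schedules reach the ground state in polynomial time [5–7], and the best results are compatible with linear scaling [6,8]. These schedules must be optimized for the problem, and their runtime scaling is inferred from simulations.

Quantum annealing correction (QAC) instead couples several replicas of the problem [9,10]. Bennett *et al.* found that frustrated antiferromagnetic loops of replicas compensate for limited precision [11]. Hattori and Tanaka tested such loops, the periodic-boundary stacked model, on the frustrated ring [12]. They observed higher success probabilities at short annealing times and a strong even–odd effect in the number of replicas. They suggested that a subexponential qubit overhead can replace an exponential annealing time, and left more general problems for future work. A later study compared replica models using simulated annealing [13]. To our knowledge, no QAC model has had a polynomial runtime guarantee on a class of problems with exponentially small gaps.

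In this study, we prove such a guarantee for the stacked model with one frozen layer. It holds for all sizes and all interaction graphs in the ferromagnetic class, and it needs no schedule optimization.

The argument builds on several known ideas. A chain with oppositely fixed ends is Chancellor's domain-wall encoding [14]. The convex potential that appears below is the Lovász extension [15], and its layered form is familiar from graph cuts [16]. Lyapunov arguments for Schrödinger dynamics in convex potentials were developed for quantum Hamiltonian descent [17–19], which has also been embedded in spin systems [20]. Our contributions are to identify the frustrated stack with this convex problem, to prove a virial inequality that holds exactly on the lattice, and to control the full spin dynamics from the uniform superposition to the final measurement.

Section II defines the model, and Sec. III specifies the problems and schedules. Section IV states and proves the results, and Sec. V concludes. The appendices contain two gap calculations.

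## II. Method

The problem Hamiltonian, with ground-state energy $E_0$, is

$$
\mathcal H_{\rm p}=-\sum_{i=1}^N h_i\sigma_i^z-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z. \tag{1}
$$

Let $K$ be even. We take the periodic-boundary stacked model with $K+1$ layers and $J_{\rm p}<0$, and freeze one layer in the all-up state. This gives the *pinned stacked model*

$$
\mathcal H_{\rm pin}=\sum_{k=1}^K\mathcal H_{\rm p}^{(k)}-J_{\rm p}\sum_{i=1}^N\sum_{k=0}^{K}\sigma^z_{i,k}\sigma^z_{i,k+1},
\qquad \sigma^z_{i,0}=\sigma^z_{i,K+1}=1. \tag{2}
$$

Here $\mathcal H_{\rm p}^{(k)}$ is Eq. (1) on replica $k$, with $h_i$ replaced by $(-1)^kh_i$. The frozen layer acts only as a field on replicas $1$ and $K$, so the model has $n=NK$ qubits. They start in the ground state of $\mathcal H_{\rm q}=-\sum_{i,k}\sigma^x_{i,k}$ and evolve, with $\hbar=1$, under

$$
\mathcal H(t)=A(t)\mathcal H_{\rm q}+B(t)\mathcal H_{\rm pin},\qquad 0\le t\le\tau .
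$$

In the variables $s_{i,k}=(-1)^k\sigma^z_{i,k}$, every replica is a copy of $\mathcal H_{\rm p}$. We decode by measuring these variables and keeping the replica of lowest energy.

The spins with a common index $i$ form a *column*. In the new variables, a column is a ferromagnetic chain with $s_{i,0}=+1$ and $s_{i,K+1}=-1$. Frustration therefore forces an odd number $\omega_i$ of domain walls into it. Set $\lambda=1/|J_{\rm p}|$ and

$$
U=2\sum_i(\omega_i-1),\qquad D=\mathcal H_{\rm q}+2N,\qquad
\mathcal V=\sum_{k=1}^K\big[\mathcal H_{\rm p}(s_{1,k},\dots,s_{N,k})-E_0\big].
$$

Up to a multiple of the identity,

$$
\mathcal H(t)=\frac{B}{\lambda}\hat H(g),\qquad \hat H(g)=U+gD+\lambda\mathcal V,\qquad g=\frac{\lambda A}{B}. \tag{3}
$$

We use the rescaled time $u$, defined by $du=B\,dt/\lambda$, in which the generator is $\hat H$.

Let $P$ project onto the states with one wall per column, and let $Q=1-P$, so that $U\ge4Q$. These states are labeled by points $x$ of the box $\{0,\dots,K\}^N$, where $s_{i,k}=+1$ exactly when $k\le x_i$. A spin flip stays in this subspace only if it moves a wall by one step. Hence $L=PDP$ is the Dirichlet Laplacian of the box. Its ground state and lowest eigenvalue are

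$$
\chi(x)\propto\prod_i\sin\frac{\pi(x_i+1)}{K+2},\qquad
\ell=2N\Big(1-\cos\frac{\pi}{K+2}\Big)\le\frac{\pi^2N}{K^2}.
$$

Since $\sum_k s_{i,k}=2x_i-K$ and $\sum_ks_{i,k}s_{j,k}=K-2|x_i-x_j|$, the operator $V=P\mathcal VP$ is the potential

$$
V(x)=2\sum_{i<j}J_{ij}|x_i-x_j|-2\sum_ih_ix_i+\text{const}. \tag{4}
$$

For ferromagnetic couplings, $V$ is convex, whatever local minima $\mathcal H_{\rm p}$ has. With an even number of layers, by contrast, the inter-replica term has a single ground state and there are no walls to move.

## III. Settings

We consider any graph and fields of any sign, subject to

$$
J_{ij}\ge0,\qquad |h_i|+\sum_{j\ne i}J_{ij}\le1 . \tag{5}
$$

The second condition fixes the energy unit and gives $0\le\mathcal V\le2n$. We also have $\|D\|\le2n$. This class is equivalent to the minimum $s$–$t$ cut problem [21].

Fix $\varepsilon,\delta\in(0,1]$. The success probability $p$ is the probability that the decoded energy is below $E_0+\delta$. If $\delta$ does not exceed the spacing between the two lowest distinct energies of $\mathcal H_{\rm p}$, success means exact optimality. A failure implies $\mathcal V\ge K\delta$, so

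$$
1-p\le\frac{\langle\mathcal V\rangle}{K\delta}. \tag{6}
$$

Throughout, we assume

$$
K\ge\theta^{-3/2},\qquad \theta=\frac{\varepsilon\delta}{100N},\qquad |J_{\rm p}|\ge K^{10}. \tag{7}
$$

In particular, $K\ge1000/\varepsilon^{3/2}$, $N\le K^{2/3}/100$ and $\lambda N^3K^8\le10^{-6}$.

We study two schedules, neither of which depends on $h_i$ or $J_{ij}$.

The *linear schedule* is $A=1-t/\tau$, $B=\lambda t/\tau$. The factor $\lambda$ keeps every coefficient in $\mathcal H(t)$ at most of order one.

The *power-law schedule* has two stages.

1. Set $A=(1-t/t_a)/\lambda$ and $B=t/t_a$, with $t_a=\lambda K^{24}$, until $g=K^{-7}$.
2. Switch to $B=1$ and $A=K^3$. Lower $A$ so that $(3A+K+\tfrac12)^{-1/3}$ grows at the constant rate $\theta$. When $A=(\theta K)^3$, switch off the transverse field and measure.

## IV. Results

### A. Success probability and annealing time

**Theorem 1.** *Under conditions (5) and (7), the linear schedule gives $p\ge1-\varepsilon$ for every $\tau\ge K^3J_{\rm p}^2$.*

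Thus $K=O((N/\varepsilon\delta)^{3/2})$, $|J_{\rm p}|=K^{10}$ and $\tau=K^{23}$ suffice. We have not optimized the last two exponents.

**Theorem 2.** *Under conditions (5) and (7), and with $|J_{\rm p}|\ge K^{25}$, the power-law schedule gives $p\ge1-\varepsilon$ in total time*

$$
\tau\le\frac{10^4N^2}{\varepsilon^2\delta^2K}.
$$

Both theorems extend to frustrated problems. Suppose that, after $d$ spins are deleted, spin reversals make the remaining couplings ferromagnetic. Each of the $2^d$ assignments of the deleted spins then leaves a problem of the form (5), and one assignment contains an optimum. Hence $2^d$ runs suffice. Every ring has $d\le1$.

The benchmark ring of Ref. [12] has ferromagnetic bonds of strength $1$, two adjacent ferromagnetic bonds of strength $0.5$, an antiferromagnetic bond of strength $0.45$, and a field $h_1\ge0$. One run with spin $1$ fixed up is enough. After the couplings are halved to meet Eq. (5), $\delta=0.05$ gives exact optimality. Appendix B shows that fixing this spin does not by itself remove the exponentially small gap.

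For this ring and fixed $\varepsilon$, Theorem 1 uses $O(N^{5/2})$ qubits on a square lattice. Theorem 2 gives $\tau=O(N^{1/2})$ with $K=\Theta(N^{3/2})$, and $\tau=O(1)$ with $K=\Theta(N^2)$. As in Ref. [12], these times are measured with problem couplings of order one and $J_{\rm p}$ as a free parameter. They fall below the linear scaling of Refs. [6,8], but the comparison is not at equal resources: Theorem 2 uses polynomially large inter-replica interactions and transverse fields.

### B. Virial inequality for the domain walls

Let $s^*$ be a ground state of $\mathcal H_{\rm p}$ and let $x_i^*=K(1+s_i^*)/2$, so that $V(x^*)=0$. For a lattice edge $e=(x,y)$ with $y=x+\hat e_i$, put $w_e=x_i+\frac12-x_i^*$ and $\nabla_e\psi=\psi(y)-\psi(x)$. We extend wave functions by zero outside the box, which gives $\langle L\rangle=\sum_e|\nabla_e\psi|^2$. Define the dilation operator

$$
G=\mathrm iC,\qquad C=\sum_{e\ \text{in the box}}w_e\big(|y\rangle\langle x|-|x\rangle\langle y|\big).
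$$

It is used only in the analysis. We have $\langle G\rangle=-2\sum_ew_e\,{\rm Im}\big[\overline{\nabla_e\psi}\,\psi(x)\big]$, with $|w_e|\le K$ inside the box. Hence $\langle G\rangle=0$ for real $\psi$, and for $\|\psi\|\le1$ the Cauchy–Schwarz inequality gives the second of the bounds

$$
\|G\|\le2n,\qquad |\langle G\rangle|\le2K\sqrt{N\langle L\rangle}. \tag{8}
$$

The first holds because each column contributes an operator of norm at most $2K$.

**Lemma 1.** *Let $\kappa=\lambda(K+\frac12)$ and $\rho=3g+\kappa$. For every $g\ge0$,*

$$
\mathrm i[gL+\lambda V,G]\le2\rho L-2(gL+\lambda V). \tag{9}
$$

*Proof.* The left side equals $-g[L,C]-\lambda[V,C]$.

The operator $-[L,C]$ is a sum of single-column terms. Each has matrix elements $-1$ between sites at distance two, and no other off-diagonal elements. Its diagonal is $2$ in the interior, $1-2x_i^*$ at $x_i=0$, and $1-2(K-x_i^*)$ at $x_i=K$. All diagonal elements are at most $2$, so

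$$
-\langle[L,C]\rangle\le\sum_i\sum_{x\in\mathbb Z^N}|\psi(x+2\hat e_i)-\psi(x)|^2\le4\langle L\rangle. \tag{10}
$$

Next, extend $V$ to $\mathbb R^N$ by Eq. (4). Using $2\,{\rm Re}\,\overline{\psi(x)}\psi(y)=|\psi(x)|^2+|\psi(y)|^2-|\nabla_e\psi|^2$, we obtain

$$
\langle[V,C]\rangle=\sum_ew_e\,\nabla_eV\,\big(|\psi(x)|^2+|\psi(y)|^2-|\nabla_e\psi|^2\big). \tag{11}
$$

The sum may run over all edges of $\mathbb Z^N$, since the bracket vanishes unless both ends lie in the box. The first two terms give $|\psi(x)|^2$ the coefficient

$$
2(x-x^*)\cdot\xi(x)+\tfrac12\sum_i\big[V(x+\hat e_i)-2V(x)+V(x-\hat e_i)\big],
$$

where $\xi$ is the vector of central differences,

$$
\xi_i(x)=\tfrac12\big[V(x+\hat e_i)-V(x-\hat e_i)\big]=2\sum_{j\ne i}J_{ij}\,{\rm sgn}(x_i-x_j)-2h_i,\qquad {\rm sgn}\,0=0 .
$$

This vector is a subgradient of the convex function $V$, so $(x-x^*)\cdot\xi(x)\ge V(x)$. The second differences are nonnegative, so the coefficient is at least $2V(x)$.

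On every edge touching the box, $|w_e|\le K+\frac12$ and $|\nabla_eV|\le2$. Equation (11) therefore gives $[V,C]\ge2V-(2K+1)L$. Together with Eq. (10), this proves Eq. (9). ∎

### C. Energy decrease in the full spin system

We now include states with additional walls. The operators $L$, $V$ and $G$ are extended by zero on the range of $Q$. Define

$$
g_0=\lambda K^3,\qquad g_*=4\lambda NK^3,\qquad E(g)=\langle\hat H(g)\rangle .
$$

A prime denotes $d/dg$ along the evolution, so $E'=\langle D\rangle$.

**Lemma 2.** *Let $g$ decrease from a value at most $g_*$. Let the initial state be either $\chi$ or the ground state of $\hat H$. Then, at all later times, $q=\|Q\psi\|\le2ng_*$ and*

$$
|E'-\langle L\rangle|\le8n^2g_*,\qquad |E-\langle gL+\lambda V\rangle|\le25n^2g_*^2, \tag{12}
$$

$$
\langle\mathrm i[\hat H,G]\rangle\le\langle\mathrm i[gL+\lambda V,G]\rangle+16n^3gg_* . \tag{13}
$$

*Proof.* Both initial states satisfy $\|\hat H\psi\|\le2n(g_*+\lambda)$. Since $\langle\hat H^2\rangle'=2\,{\rm Re}\langle\hat H\psi|D\psi\rangle$, the norm $\|\hat H\psi\|$ changes by at most $2n$ per unit of $g$. It therefore stays below $4ng_*+2n\lambda$, and

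$$
4q\le\|U\psi\|\le6ng_*+4n\lambda\le8ng_* .
$$

Now $D-L=DQ+QDP$ gives $|\langle D-L\rangle|\le4nq$, which is the first bound in Eq. (12). For the second, write

$$
E-\langle gL+\lambda V\rangle=\langle U\rangle+g\langle D-L\rangle+\lambda\langle Q\mathcal VQ\rangle .
$$

The three terms are bounded in magnitude by $q\|U\psi\|\le16n^2g_*^2$, by $8n^2g_*^2$, and by $2n\lambda q^2\le n^2g_*^2$.

Finally, $[\hat H,G]-[gL+\lambda V,G]=g(QDG-GDQ)$. Its expectation is at most $2g\|D\|\|G\|q\le16n^3gg_*$ in magnitude. ∎

Put $Z=E+26n^2g_*^2$. By Eq. (12) and the bound on $\lambda\langle Q\mathcal VQ\rangle$,

$$
\lambda\langle\mathcal V\rangle\le Z,\qquad g\langle L\rangle\le Z. \tag{14}
$$

**Lemma 3.** *In the setting of Lemma 2, let $g$ decrease from $g_0$ to $g_1\ge0$ at a smooth rate $r=-dg/du>0$, and suppose that $E(g_0)\le12\lambda n$. With $f=\frac12r\rho^{-4/3}$,*

$$
Z(g_1)\le\rho(g_1)^{1/3}\Big[8.4\,\lambda^{2/3}N+\int_{g_1}^{g_0}f\,\langle G\rangle'\,dg\Big]. \tag{15}
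$$

*Proof.* The Schrödinger equation gives $\langle\mathrm i[\hat H,G]\rangle=-r\langle G\rangle'$. Combining Eqs. (9), (12) and (13), and using $g\le\rho/3$ and $n\ge24$, we find

$$
\rho E'-E+\tfrac12r\langle G\rangle'\ge-25n^2g_*^2-3\rho n^3g_* .
$$

Since $\rho'=3$, multiplication by $\rho^{-4/3}$ yields

$$
(\rho^{-1/3}E)'+f\langle G\rangle'\ge-25n^2g_*^2\rho^{-4/3}-3n^3g_*\rho^{-1/3}.
$$

We integrate from $g_1$ to $g_0$, use $\rho\ge\kappa$, and add the constant that distinguishes $Z$ from $E$:

$$
\rho(g_1)^{-1/3}Z(g_1)\le\rho(g_0)^{-1/3}E(g_0)+\int_{g_1}^{g_0}f\langle G\rangle'dg+R,
$$

$$
R=51n^2g_*^2\kappa^{-1/3}+\tfrac32n^3g_*\rho(g_0)^{2/3}.
$$

Here $3\lambda K^3\le\rho(g_0)\le4\lambda K^3$ and $\kappa\ge\lambda K$. The first term on the right is thus at most $12\cdot3^{-1/3}\lambda^{2/3}N<8.33\,\lambda^{2/3}N$. The remainder satisfies

$$
R\le\lambda^{2/3}N\cdot\lambda N^3(816K^{23/3}+16K^8)\le10^{-3}\lambda^{2/3}N. \qquad ∎
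$$

For slow ramps, Eq. (15) says that the energy falls as $(3g+\kappa)^{1/3}$. No gap enters this estimate, so it holds whether or not the state makes diabatic transitions.

### D. Proofs of the theorems

Adiabaticity is needed only in the early stage, where the walls form. Appendix A proves the following lemma.

**Lemma 4.** *Under the linear schedule, let $2\lambda NK^3\le a\le1$. While $A\ge a$, the gap of $\mathcal H(t)$ is at least $A/(4K^2)$. At $A=a$, the state is within trace distance $2017\,n^2K^6/(\tau a^2)$ of the instantaneous ground state.*

*Proof of Theorem 1.* At $g=g_*$ we have $A=g_*/(1+g_*)\ge2\lambda NK^3$. By Lemma 4, replacing the state there with the ground state changes $p$ by at most

$$
\frac{505K^2}{\tau\lambda^2}\le\frac{505}{K}\le0.51\,\varepsilon .
$$

We make this replacement, after which Lemma 2 applies.

The trial state $\chi$ gives $E(g_*)\le g_*\ell+2\lambda n$. Equation (12) and $\langle L\rangle\ge\ell(1-q^2)$ give $E'\ge\ell-9n^2g_*$. Integrating from $g_0$ to $g_*$,

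$$
E(g_0)\le g_0\ell+2\lambda n+9n^2g_*^2\le(\pi^2+2+144\lambda N^3K^7)\lambda n\le12\lambda n .
$$

For the linear schedule, $r=(1+g)^3/\tau$. The function $f$ decreases on $[0,g_0]$, because $\rho<1$ there. Integration by parts and Eq. (8) then give

$$
\Big|\int_0^{g_0}f\langle G\rangle'dg\Big|\le2f(0)\|G\|\le\frac{2n}{\tau\kappa^{4/3}}\le2\lambda^{2/3}NK^{-10/3}.
$$

Lemma 3 with $g_1=0$ yields $Z(0)\le9\lambda NK^{1/3}$. By Eqs. (6) and (14), the failure probability of the modified evolution is at most $9NK^{-2/3}/\delta\le0.09\,\varepsilon$. The total failure probability is below $\varepsilon$. ∎

*Proof of Theorem 2.* The first stage lasts at most $\lambda K^{24}\le1/K$. After time is rescaled, it is the linear schedule with annealing time $K^{24}$, stopped at $a\ge K^{-7}/2$. By Lemma 4, it ends within trace distance $8068\,n^2K^{-4}\le K^{-2/3}\le\varepsilon/100$ of the ground state of $\hat H(g)$ at $g=K^{-7}$.

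This ground state is close to $\chi$. Indeed, every unit vector satisfies

$$
\langle\hat H\rangle\ge4q^2+g\big[\ell(1-q^2)-4nq\big]\ge g\ell-2n^2g^2,
$$

whereas $\langle\chi|\hat H|\chi\rangle\le g\ell+2\lambda n$. By Lemma 4, the gap of $\hat H$ is at least $g/(4K^2)$. The squared trace distance between $\chi$ and the ground state is therefore at most

$$
8K^2(\lambda n/g+n^2g)\le16n^2K^{-5}\le(\varepsilon/100)^2 .
$$

We may thus start the second stage from $\chi$, at a cost of $0.02\,\varepsilon$ in $p$.

In the second stage, $g=\lambda A$ runs from $g_0$ to $g_1=\lambda\theta^3K^3$. Initially $E(g_0)\le12\lambda n$ and $\langle G\rangle=0$. The schedule has $r=\theta\lambda^{2/3}\rho^{4/3}$, so $f=\theta\lambda^{2/3}/2$ is constant. Write $Z(g_1)=z\lambda\theta n$. Equations (8) and (14) give

$$
\int_{g_1}^{g_0}f\langle G\rangle'dg=-f\,\langle G\rangle\big|_{g_1}\le2fK\sqrt{NZ(g_1)/g_1}=\lambda^{2/3}N\sqrt z .
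$$

Since $\theta^3K^2\ge1$, we have $\rho(g_1)\le5g_1$. Lemma 3 now reads $z\le1.71(8.4+\sqrt z)$, which implies $z\le23$. By Eq. (6), the failure probability of this stage is at most $23\theta N/\delta=0.23\,\varepsilon$.

The second stage lasts at most $(3\theta^3K^3)^{-1/3}/\theta<0.7/(\theta^2K)$. The total time is therefore below $1/(\theta^2K)$. ∎

## V. Conclusion

We proved that a frustrated stack of replicas with one frozen layer solves all ferromagnetic Ising problems with arbitrary fields, and all rings, in polynomial time. Frustration places one mobile domain wall in each column. The replicas generate a convex potential for these walls, and lowering the transverse field then removes their energy without any gap condition. For this model, the exchange of annealing time for qubits suggested in Ref. [12] holds with $O(N^{3/2})$ replicas at fixed accuracy.

The results have three limitations. First, they assume closed-system dynamics and polynomially strong inter-replica interactions, so they do not describe present hardware. Second, they do not cover the unpinned loop used in Ref. [12], where the walls move on circles and the potential is not convex. Third, the problems considered are classically solvable in polynomial time, so the improvement is over conventional QA and is not a quantum speedup.

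Natural next steps are to remove the frozen layer, to reduce the required interaction strength, and to extend the virial argument to open-system dynamics.

## Appendix A: Energy gap during the formation of the domain walls

Consider an Ising chain with bond strengths $b_1,\dots,b_m>0$ and a transverse field $\Gamma\ge0$. Suppose that its two end spins are fixed so that an odd number of bonds is unsatisfied. Let $\eta_l^z=+1$ for a satisfied bond and $-1$ otherwise. The Hamiltonian becomes

$$
-\sum_lb_l\eta_l^z-\Gamma\sum_l\eta_l^x\eta_{l+1}^x,\qquad\text{restricted to }\prod_l\eta_l^z=-1 .
$$

The unrestricted chain is a system of free fermions with energies $2\mu_1\le\dots\le2\mu_m$ [22,23]. Here the $\mu_j$ are the singular values of the bidiagonal matrix with $M_{ll}=b_l$ and $M_{l,l+1}=\Gamma$.

Since $\det M\ne0$ for all $\Gamma$, the vacuum stays nondegenerate and keeps the even parity that it has at $\Gamma=0$. The allowed states therefore contain an odd number of fermions, and the gap is

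$$
\gamma_0=2(\mu_2-\mu_1). \tag{A1}
$$

*Proof of Lemma 4.* Put $\beta=t/\tau$ and $\alpha=A=1-\beta$. Without the term $\beta\lambda\mathcal V$, the columns are independent chains with $m=K+1$, $b_l=\beta$ and $\Gamma=\alpha$.

For $\beta\le1/4$, Weyl's inequality gives $\mu_1\le\beta$ and $\mu_2\ge\alpha-\beta$. Hence $\gamma_0\ge1/2$, which also holds trivially at $\beta=0$.

For $\beta\ge1/4$, let $T$ be the adjacency matrix of the path on $m$ sites. Alternating the signs of the basis vectors turns $M^{\mathsf T}M$ into

$$
(\alpha^2+\beta^2)I-\alpha\beta\,(T+g\,\hat e_1\hat e_1^{\mathsf T}),\qquad g=\alpha/\beta .
$$

Let $\nu_1\ge\nu_2\ge\dots$ be the eigenvalues of $T+g\,\hat e_1\hat e_1^{\mathsf T}$. They are nondecreasing in $g$. They equal $2\cos\frac{j\pi}{m+1}$ at $g=0$ and $2\cos\frac{(2j-1)\pi}{2m+1}$ at $g=1$. Deleting site $1$ and applying Cauchy interlacing gives $\nu_2\le2\cos\frac\pi m$ for all $g$. Consequently,

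$$
\nu_1-\nu_2\ge
\begin{cases}
2\cos\frac{\pi}{m+1}-2\cos\frac{3\pi}{2m+1}, & g\le1,\\[2pt]
2\cos\frac{\pi}{2m+1}-2\cos\frac{\pi}{m}, & g\ge1 .
\end{cases}
$$

We use $\cos\phi-\cos\phi'\ge2(\phi'^2-\phi^2)/\pi^2$, valid for $0\le\phi\le\phi'\le\pi/2$. In both cases it gives $\nu_1-\nu_2\ge3/(m+1)^2\ge2/K^2$. Since $\mu_1,\mu_2\le1$,

$$
\gamma_0\ge\mu_2^2-\mu_1^2=\alpha\beta(\nu_1-\nu_2)\ge2\alpha\beta/K^2 .
$$

The term $\beta\lambda\mathcal V$ lies between $0$ and $2\beta\lambda n$. For $\alpha\ge2\lambda NK^3$, it therefore lowers the gap by at most $\alpha\beta/K^2$. In both ranges of $\beta$, the full gap satisfies $\gamma\ge\alpha/(4K^2)$.

We now apply Theorem 3 of Ref. [2]. For a Hamiltonian linear in $\beta$ with a nondegenerate ground state, it bounds the trace distance from the ground state by

$$
\frac1\tau\left[\frac{\|\partial_\beta\mathcal H\|}{\gamma(0)^2}+\frac{\|\partial_\beta\mathcal H\|}{\gamma(\beta)^2}+7\int_0^\beta\frac{\|\partial_\beta\mathcal H\|^2}{\gamma(\beta')^3}\,d\beta'\right].
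$$

Here $\|\partial_\beta\mathcal H\|\le n+N(K+1)+\lambda n\le3n$. At $\beta=1-a$, the bound is at most $(96nK^4+2016n^2K^6)/(\tau a^2)$, which proves the lemma. ∎

## Appendix B: Energy gap of the frustrated ring with one fixed spin

We show that, for the unprotected ring with spin $1$ fixed, the gap of $g\mathcal H_{\rm q}+\mathcal H_{\rm p}$ is $e^{-\Omega(N)}$ at some $g\in[0,1/5]$. Equation (A1) applies with $m=N$ odd, $\Gamma=g$, $b_{(N\pm1)/2}=0.5$, $b_N=0.45$, and all other $b_l=1$.

Let $v$ be the normalized lowest eigenvector of the tridiagonal matrix $X=M^{\mathsf T}M$. It is nondegenerate and can be chosen continuous in $g$. We have $\mu_1\le0.45$ because $(M^{-1})_{NN}=1/0.45$, and $\mu_1\ge0.25$ by Weyl's inequality. For $(N+5)/2\le l\le N-1$, the eigenvalue equation gives

$$
|v_l|\le\frac{2g}{1+g^2-\mu_1^2}\max(|v_{l-1}|,|v_{l+1}|)\le0.51\max(|v_{l-1}|,|v_{l+1}|).
$$

By iteration, $v_c$ and $v_{c+1}$ are $e^{-\Omega(N)}$ for $c=\lfloor3N/4\rfloor$. Split $v=v^-+v^+$ into its parts on $l\le c$ and $l>c$. Then $\|(X-\mu_1^2)v^\pm\|=e^{-\Omega(N)}$.

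At $g=0$, we have $\|v^+\|=1$. At $g=1/5$, the $2\times2$ block of $M^{-1}$ on the two bonds of strength $0.5$ gives $\mu_1\le\sqrt{0.26}-0.1$, so $\mu_1^2<0.17$. On the other hand, let $\varphi$ be a unit vector supported on $l>c$, and put $y^2=1-|\varphi_N|^2$. Then

$$
\|M\varphi\|^2\ge0.45^2(1-y^2)+\max(y-0.2,0)^2>0.19 .
$$

It follows that $\|v^+\|=e^{-\Omega(N)}$ at $g=1/5$.

By continuity, $\|v^+\|=\|v^-\|$ at some intermediate $g$. There, $v^+-v^-$ is a unit vector orthogonal to $v$, with Rayleigh quotient $\mu_1^2+e^{-\Omega(N)}$. Thus $\mu_2-\mu_1=e^{-\Omega(N)}$, as claimed.
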